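# The classification of multiloop Lie algebras of arbitrary nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allison, Berman and Pianzola classified the multiloop algebras of nullity 2. We classify the multiloop algebras of every nullity, isotropic or not, up to isomorphism over the base field. In nullity 3 there are 35 infinite families and 31 exceptional algebras. In every nullity $n\ge9$ there are exactly 67 exceptional algebras. The result includes a solution of the isomorphism problem for special unitary Lie tori, which Allison left open.

## 1. Results

Let $k$ be algebraically closed of characteristic 0, with compatible primitive roots of unity $\zeta_m$. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, $G=\operatorname{Aut}\mathfrak g$, and $n\ge1$.

An $n$-tuple of commuting automorphisms of period $m$ is a homomorphism $\sigma:\mathbb Z^n\to G$. Using $\zeta_m$, we also view it as a homomorphism on $\mu_m^n$. Its multiloop algebra is
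$$L(\sigma)=\{X\in\mathfrak g\otimes k[z_1^{\pm1},\dots,z_n^{\pm1}] : X(\gamma z)=\sigma(\gamma)X(z)\text{ for all }\gamma\in\mu_m^n\}.$$
Let $\mathbb M_n$ be the class of these algebras. Isomorphism means ungraded isomorphism over $k$. The algebra $L(\sigma)$ determines $\mathfrak g$, its *absolute type* [ABP, §4].

We call $L(\sigma)$ *inner*, *outer* or *trialitarian* if the image of $\sigma$ in $G/G^0$ has order 1, 2 or 3. We call it *isotropic* if $\mathfrak g^\sigma\ne0$. The isotropic algebras are exactly the centreless Lie tori that are finitely generated over their centroid [ABFP, Thm. 3.3.1], [Na, Thm. 5.1.4].

### Previous results

* Kac classified $\mathbb M_1$. Allison, Berman and Pianzola [ABP] classified $\mathbb M_2$.
* Gille and Pianzola [GP] identified loop torsors with torsors over iterated Laurent series fields. They reproved the case $n=2$ and treated inner type A, quadratic forms and $G_2$ in all nullities. They treated $F_4$, $E_8$ and simply connected $E_7$ in nullity 3.
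* Allison [Al], using the conjugacy theorem of [CGP], classified the isotropic algebras apart from the special unitary Lie tori. For relative type $BC_r$ with $r\ge3$, Allison and Benkart [AB] had parametrized those up to the finer relation of bi-isomorphism.
* Yu [Yu] classified, for compact groups, the subgroups called admissible below.

To my knowledge, $\mathbb M_n$ had not been classified for any $n\ge3$. Theorems 1–4 classify it for all $n$.

### The general correspondence

Call a closed diagonalizable subgroup $F\subset G$ *admissible* if $\mathfrak g^F=\operatorname{Lie}F$. Let $d(F)$ be the least number of generators of $\pi_0F=F/F^0$.

Given $\sigma$, choose a maximal torus $T$ of $C_G(\sigma)^0$. Then $F_\sigma=\sigma(\mathbb Z^n)T$ is admissible, and $\omega_\sigma=\sigma(e_1)\wedge\dots\wedge\sigma(e_n)$ generates the cyclic group $\Lambda^n\pi_0F_\sigma$.

**Theorem 1.** *The map $L(\sigma)\mapsto(F_\sigma,\pm\omega_\sigma)$ is a bijection from the isomorphism classes in $\mathbb M_n$ of absolute type $\mathfrak g$ to the $G$-conjugacy classes of pairs $(F,\pm\omega)$, where $F$ is admissible, $d(F)\le n$, and $\omega$ generates $\Lambda^n\pi_0F$.*

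Thus such an $F$ gives exactly one algebra whenever $|\Lambda^n\pi_0F|\in\{1,2,3,4,6\}$, and in particular whenever $n>d(F)$.

### Classical types

Let $Q(\theta)$ be the quantum torus with $x_1x_2=\theta x_2x_1$, and $R_j$ the Laurent polynomial ring in $j$ variables.

**Theorem 2.** *The algebras of inner type A in $\mathbb M_n$ are, without repetition,*
$$\mathfrak{sl}_r\big(Q(\zeta_{m_1})\otimes\dots\otimes Q(\zeta_{m_{s-1}})\otimes Q(\zeta_{m_s}^u)\otimes R_{n-2s}\big).$$
*Here $0\le2s\le n$, $1<m_s\mid\dots\mid m_1$ and $rm_1\cdots m_s\ge2$. If $2s<n$ then $u=1$. If $2s=n$ then $u$ runs over $(\mathbb Z/m_s)^\times/\pm1$.*

A *datum* is a triple $(f,S,w)$, where $f:\mathbb F_2^n\to\mathbb F_2$ is a polynomial function of degree at most 2, $S\subset f^{-1}(0)$, and $w\ge0$ is an integer. Data are *equivalent* if they lie in one orbit of the affine group $\mathrm{AGL}_n(\mathbb F_2)$.

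Put $\kappa=f+f(0)$ and $\varepsilon=(-1)^{f(0)}$. Let $b$ be the polar form of $\kappa$, of rank $2\rho$. Put $r=|S|+2w$ and $N=2^\rho r$. Call the datum *orthogonal*, *symplectic* or *unitary* if $\sum_\lambda(-1)^{f(\lambda)}$ is positive, negative or zero. We require $N\ge7$, $N\ge4$ or $N\ge3$ respectively.

Let $Q$ be the quantum torus with basis $x^\lambda$ ($\lambda\in\mathbb Z^n$), relations $x^\lambda x^\mu=(-1)^{b(\lambda,\mu)}x^\mu x^\lambda$, and involution $(x^\lambda)^*=(-1)^{\kappa(\lambda)}x^\lambda$. View $S$ inside $\{0,1\}^n$, and give $V=Q^r$ the $\varepsilon$-hermitian form
$$h=\langle x^s:s\in S\rangle\perp(w\text{ hyperbolic planes}).$$
Let $L(f,S,w)$ be the derived algebra of the Lie algebra of skew-adjoint elements of $\operatorname{End}_QV$.

**Theorem 3.** *The algebras $L(f,S,w)$ are exactly the algebras in $\mathbb M_n$ of types B, C, non-trialitarian D, and outer A. The absolute type is $\mathfrak{so}_N$, $\mathfrak{sp}_N$ or $\mathfrak{sl}_N$ for orthogonal, symplectic or unitary data.*

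*Two data give isomorphic algebras if and only if they are equivalent, except for orthogonal data with $N=8$. There one obtains a list without repetition by omitting the classes with $\rho\ge2$ and the classes of $(x_1x_2,\emptyset,2)$ and $(x_1x_2,\langle e_3,e_4\rangle,0)$.*

### Exceptional types

We write $4\times2^3$ for $\mathbb Z/4\times(\mathbb Z/2)^3$, and so on.

**Theorem 4.** *Each entry below is the group $\pi_0F$ of one conjugacy class of admissible subgroups of exceptional or trialitarian type, and every class occurs once. An entry gives no algebra in $\mathbb M_n$ if $n<d(F)$, and exactly one if $n\ge d(F)$. The only exception is $5^3$, which gives two algebras when $n=3$.*

| Type | $\dim F>0$ (relative type: $\pi_0F$) | $F$ finite |
|---|---|---|
| $G_2$ | $G_2:1$ | $2^3$ |
| ${}^3D_4$ | $G_2:3$ | $3^3,\ 6\times2^2$ |
| $F_4$ | $F_4:1$; $BC_1:2^3$ | $3^3,\ 2^5$ |
| inner $E_6$ | $E_6:1$; $G_2:3^2$; $A_2:2^3$ | $3^3,\ 3^4,\ 6^2\times2$ |
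| outer $E_6$ | $F_4:2$; $BC_2:2^3$; $BC_1:2^4,\ 2^5$ | $6\times3^2,\ 4^3,\ 4\times2^4,\ 2^5,\ 2^6,\ 2^6,\ 2^7$ |
| $E_7$ | $E_7:1$; $F_4:2^2$; $C_3:2^3$; $BC_2:2^4$; $A_1:3^3$; $BC_1:4^2\times2,\ 2^5,\ 2^5,\ 2^6$ | $6^2\times3,\ 4^3,\ 4^3\times2,\ 4^2\times2^3,\ 4\times2^4,\ 4\times2^5,$ $2^5,\ 2^6,\ 2^7,\ 2^7,\ 2^7,\ 2^8$ |
| $E_8$ | $E_8:1$; $F_4:2^3$; $G_2:3^3$; $BC_2:2^5$; $BC_1:4^3,\ 2^6,\ 2^7$ | $5^3,\ 6^3,\ 3^5,\ 4^3\times2^2,\ 4\times2^4,\ 4\times2^5,\ 4\times2^6,$ $2^5,\ 2^6,\ 2^7,\ 2^8,\ 2^8,\ 2^9$ |

The resulting numbers of algebras are as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | $\ge9$ |
|---|---|---|---|---|---|---|---|---|---|
| all exceptional | 7 | 9 | 31 | 34 | 48 | 56 | 63 | 66 | 67 |
| type $E_8$ | 1 | 1 | 7 | 6 | 11 | 14 | 17 | 19 | 20 |

**Corollary.** *$\mathbb M_3$ consists of 31 exceptional algebras, the family $\mathfrak{sl}_r(Q(\zeta_m)\otimes R_1)$ with $rm\ge2$, and 34 families $L(f,S,w)$ indexed by $w$.*

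*Proof.* Up to equivalence, $f$ is one of $0,\ 1,\ x_1,\ x_1x_2,\ x_1x_2+1,\ x_1x_2+x_3$. For $f=0$, the class of $S$ is given by $|S|$ and, when $|S|=4$, by whether $S$ is a plane. This gives 10 classes. For $f=x_1x_2$, the zero set is three parallel pairs, on which the stabilizer of $f$ acts as $\mathbb Z/2\wr S_3$. This also gives 10 classes. For the other four functions the stabilizer induces all permutations of the zero set, giving $1+5+3+5$ classes. ∎

**What is new.** The new parts are Theorem 3 in its full generality, which settles Allison's remaining case, and the list of anisotropic exceptional algebras in all nullities. Theorem 2 and the isotropic column of Theorem 4 are known [GP, Al]. Theorem 1 is an explicit version over $k$ of the theory in [GP], and we prove it directly. The finite groups in Theorem 4 fall under Yu's classification. We derive that list independently, following his strategy of using semisimple centralizers.

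## 2. Proof of Theorem 1

Put $\tilde R=k[z_1^{\pm1},\dots,z_n^{\pm1}]$. The centroid of $L(\sigma)$ is $R=k[z_1^{\pm m},\dots,z_n^{\pm m}]$ [ABP, §4.1]. So every isomorphism of multiloop algebras is semilinear for an automorphism of $R$. Such an automorphism is a monomial substitution combined with a rescaling, and it lifts to $\tilde R$. Hence
$$L(\sigma)\cong L(\tau)\iff L(\sigma\circ P)\cong_RL(\tau)\text{ for some }P\in\mathrm{GL}_n(\mathbb Z).\tag{1}$$
Since $L(\sigma)\otimes_R\tilde R=\mathfrak g\otimes\tilde R$, an $R$-isomorphism $L(\sigma)\to L(\tau)$ is an element $g\in G(\tilde R)$ with
$$g(\gamma z)\sigma(\gamma)=\tau(\gamma)g(z)\qquad(\gamma\in\mu_m^n).\tag{2}$$

**Lemma 5.** *$L(\sigma)\cong_RL(\tau)$ if and only if, after conjugating $\sigma$ and $\tau$, there is a homomorphism $\lambda:\mathbb G_m^n\to C_G(\sigma)$ with $\tau(\gamma)=\lambda(\gamma)\sigma(\gamma)$.*

*Proof.* Given $\lambda$, take $g=\lambda(z)$ in (2).

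Conversely, let $g$ satisfy (2). Conjugating $\tau$, we may assume $g\in G^0(\tilde R)$. Give $K=k(z_1,\dots,z_n)$ the valuation by lexicographically least exponent. Its valuation ring $O$ has residue field $k$, on which $\mu_m^n$ acts trivially.

We use the Cartan decomposition $g=a\lambda(z)a'$, with $a,a'\in G^0(O)$ and $\lambda\in\operatorname{Hom}(\mathbb G_m^n,G^0)$. To obtain it for this valuation, extend $g$ to an $O$-point of the wonderful compactification of $G^0$. Since $O$ is local, this point lies in a $G^0(k)\times G^0(k)$-translate of the big cell $U^-\times\mathbb A^\ell\times U$ [BK, §6.1]. Thus $g\in G^0(O)T_0(K)G^0(O)$ for a maximal torus $T_0$. Finally, $K^\times=O^\times z^{\mathbb Z^n}$.

Now (2) reads $p\lambda(z)=\lambda(z)q$, where
$$p=a(\gamma z)^{-1}\tau(\gamma)a(z),\qquad q=\lambda(\gamma)a'(\gamma z)\sigma(\gamma)a'(z)^{-1}$$
lie in $G(O)$. Their residues are $\tau'(\gamma)$ and $\lambda(\gamma)\sigma'(\gamma)$, for conjugates $\tau',\sigma'$ of $\tau,\sigma$.

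Write matrices in blocks according to the weights of $\lambda$ on $\mathfrak g$. Then $p_{\mu\nu}=z^{\mu-\nu}q_{\mu\nu}$. So $\tau'$ and $\sigma'$ are block triangular in opposite directions, and their block diagonal parts satisfy $\tau''=\lambda\sigma''$.

Each diagonal part is a limit of conjugates under a one-parameter subgroup of $\lambda(\mathbb G_m^n)$. All $G$-orbits in $\operatorname{Hom}(\mu_m^n,G)$ are open, because $H^1(\mu_m^n,\mathfrak g)=0$, and so they are all closed. Hence $\tau''$ and $\sigma''$ are conjugate to $\tau$ and $\sigma$. Being block diagonal, $\sigma''$ commutes with $\lambda$. ∎

Let $\varphi_\sigma:\mathbb Z^n\to\pi_0F_\sigma$ be the surjection induced by $\sigma$. The image of $\lambda$ lies in a maximal torus of $C_G(\sigma)^0$, and every homomorphism from $\mu_m^n$ to a torus extends to $\mathbb G_m^n$. So Lemma 5 says that $L(\sigma)\cong_RL(\tau)$ exactly when $(F_\sigma,\varphi_\sigma)$ and $(F_\tau,\varphi_\tau)$ are conjugate.

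Every pair $(F,\varphi)$ with $F$ admissible and $\varphi$ surjective occurs. Indeed, lift $\varphi$ to $\sigma$ using $F\cong F^0\times\pi_0F$. Admissibility then says that $F^0$ is a maximal torus of $C_G(\sigma)^0$.

By (1), it remains to prove the following known fact (compare [DG]): *the $\mathrm{GL}_n(\mathbb Z)$-orbits of surjections $\varphi$ from $\mathbb Z^n$ onto a finite abelian group $E$ correspond to the generators $\omega(\varphi)$ of $\Lambda^nE$, up to sign.*

We may assume $\ker\varphi=\bigoplus m_i\mathbb Ze_i$ with $m_n\mid\dots\mid m_1$. Then $|\Lambda^nE|=m_n$. Any other surjection is $\varphi P$ with $P\in\mathrm{GL}_n(\mathbb Z/m_1)$, by uniqueness of projective covers over the local factors of $\mathbb Z/m_1$. Since $\omega(\varphi P)=\det P\cdot\omega(\varphi)$, every generator occurs.

Suppose $\det P\equiv\pm1\pmod{m_n}$. Multiplying $P$ on the left by $\operatorname{diag}(1,\dots,1,u)$, for a unit $u\equiv1\pmod{m_n}$, does not change $\varphi P$. So we can arrange $\det P=\pm1$, and then $P$ lifts to $\mathrm{GL}_n(\mathbb Z)$. ∎

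## 3. Commutator forms and inner type A

A projective representation of an abelian group $A$ has an alternating commutator form $\beta$, which we write additively. We say $\beta$ has *degree* $m$ if its radical has index $m^2$. We use two standard facts.

**(P)** A form of degree $m$ comes from an irreducible homomorphism $A\to\mathrm{PGL}_m$. This is unique up to conjugacy and has kernel $\operatorname{rad}\beta$. The group $A/\operatorname{rad}\beta$ is an orthogonal sum of standard planes $(\mathbb Z/m_i)^2$, so the abstract group determines the form up to isometry. A homomorphism $A\to\mathrm{PGL}_m$ with finite image is irreducible if and only if $\mathfrak{sl}_m^A=0$.

**(S)** A finite abelian subgroup of $\mathrm{SO}_N$ with no nonzero fixed vector in $\mathfrak{so}_N$ is conjugate to a group of diagonal sign matrices with distinct coordinate characters. It is thus an even binary code $C$ such that $C^\perp$ has no word of weight 2. Its commutator form on the spin representations is the inner product on $C$.

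We write words by their supports, and $\mathbf 1$ for the all-ones word.

**Proof of Theorem 2.** Let $\sigma:\mathbb Z^n\to\mathrm{PGL}_N$ have form $\beta$. By (P), it is the tensor product of the irreducible representation with a diagonal representation of some dimension $r$. Lemma 5 removes the diagonal factor. So
$$F_\sigma\cong\mathbb G_m^{r-1}\times\textstyle\bigoplus_{i\le s}(\mathbb Z/m_i)^2,$$
and its conjugacy class is equivalent to the list $(r,m_1,\dots,m_s)$. By Theorem 1, this settles the case $n>2s$.

Let $n=2s$. The grading automorphisms of $Q(\zeta_m^u)$ are conjugations by $x_2^{\mp u^{-1}}$ and $x_1^{\pm u^{-1}}$, with commutator $\zeta_m^{\pm u^{-1}}$. So the listed algebras realize every $\pm\omega$.

To separate them, note that $\beta$ is an invariant up to sign and $\mathrm{GL}_n(\mathbb Z)$. Represent $\beta$ by a rational skew matrix $B$, defined modulo integral skew matrices. We claim that $\pm m_1\cdots m_s\operatorname{Pf}B$ is well defined modulo $m_s$. Indeed, take $B$ block diagonal with denominators $m_i$. Adding an integral matrix changes $\operatorname{Pf}B$ by an integral combination of proper sub-Pfaffians, each of which omits some denominator $m_i$. For the listed algebra, this invariant is $\pm u^{-1}$. ∎

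The next lemma is 't Hooft's fractional instanton number argument. For $A\subset G^0$ abelian, let $\beta$ be the commutator form of lifts to the simply connected cover, and let $A^\perp$ be its radical.

**Lemma 6.** *Let $A\subset G^0$ be finite abelian.*

(a) *In type $E_6$, $[A:A^\perp]\le9$. In type $E_7$, $[A:A^\perp]\le4$.*

(b) *In type $D_4$, if $A$ has four generators, its commutator forms on the three 8-dimensional representations do not all have rank 4.*

*Proof.* Finite subgroups are conjugate to ones defined over $\overline{\mathbb Q}$. So we may take $k=\mathbb C$, and $A$ inside a compact form $G_c$ of $G^0$. Four elements of $A$ define a flat $G_c$-bundle on the 4-torus $X$, with obstruction class $\pm\beta\in H^2(X,\pi_1G_c)$.

Lift this class to $c\in H^2(X,P^\vee)$, where $P^\vee$ is the coweight lattice. The class $c$ defines a bundle for the maximal torus, hence a second $G_c$-bundle. Since $\pi_2G_c=0$, the two bundles agree on the 3-skeleton and differ by an element of $\pi_3G_c=\mathbb Z$. Their Chern–Weil numbers for $\frac12(\,,)$, with coroots of norm 2, therefore differ by an integer. The flat bundle has number 0, so $\frac12(c,c)[X]\in\mathbb Z$.

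In (a), take $c=\varpi\otimes B$, with $\varpi$ minuscule and $B$ integral. We get $(\varpi,\varpi)\operatorname{Pf}B\in\mathbb Z$, where $(\varpi,\varpi)$ is $4/3$ or $3/2$. So every $4\times4$ Pfaffian of $\beta$ vanishes, and $\beta$ has rank at most 2.

In (b), take $c=\varpi_1\otimes B_1+\varpi_3\otimes B_2$. These coweights have norm 1 and inner product $1/2$, so $B_1\cup B_2$ is even. Hence $\operatorname{Pf}B_1+\operatorname{Pf}B_2+\operatorname{Pf}(B_1+B_2)$ is even, and the three Pfaffians are not all odd. ∎

## 4. Proof of Theorem 3

The method combines graded Wedderburn theory, as used for gradings in [EK], with Springer's valuation argument for forms.

### 4.1 Each datum gives a multiloop algebra

Let $\Gamma\supset2\mathbb Z^n$ be the group of $\lambda$ for which $x^\lambda$ is central and symmetric. These monomials span a Laurent polynomial ring $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$.

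Give degree $s/2$ to the basis vector of $V$ indexed by $s$, and degree 0 to the hyperbolic basis vectors. Then $\mathcal A=\operatorname{End}_QV$ is a $\frac12\mathbb Z^n$-graded algebra with involution. Its fibre $\bar{\mathcal A}=\mathcal A/(t_i-1)$ is graded by $\frac12\mathbb Z^n/\Gamma$. Each homogeneous component of $\mathcal A$ maps bijectively to the corresponding component of $\bar{\mathcal A}$. So $\mathcal A$ is the multiloop algebra of $\bar{\mathcal A}$ for the grading automorphisms $\sigma$.

The fibre $\bar Q$ is a twisted group algebra of $\mathbb Z^n/\Gamma$. There are two cases.

* If $\kappa$ vanishes on $\operatorname{rad}b$, then $\bar Q=M_{2^\rho}(k)$. Its involution is orthogonal or symplectic according to the sign of its trace $\sum_{\mathbb Z^n/\Gamma}(-1)^\kappa$. Passing to $\bar{\mathcal A}$ multiplies this sign by $\varepsilon$.
* Otherwise $\sum(-1)^\kappa=0$, and $\bar Q$ is a product of two such matrix algebras. They are exchanged by the involution and by some $\sigma_i$.

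Taking derived algebras commutes with the multiloop construction. So $L(f,S,w)\in\mathbb M_n$, with the stated type.

Let $T$ be the torus scaling the hyperbolic pairs. The elements of $\bar{\mathcal A}$ fixed by $\sigma$ and $T$ are the diagonal matrices over $k$, so $F_\sigma=\sigma(\mathbb Z^n)T$. Its character group is generated by the degrees occurring in $\bar{\mathcal A}$. Taking the torsion subgroup gives
$$\dim F_\sigma=w,\qquad\pi_0F_\sigma\cong\Big(\mathbb Z^n+\sum_{s,s'\in S}\mathbb Z\,\tfrac{s-s'}2\Big)\Big/\Gamma.\tag{3}$$

### 4.2 Every algebra arises

Let $\bar{\mathcal A}$ be $M_N(k)$ with an orthogonal or symplectic involution, or $M_N(k)\times M_N(k)^{\rm op}$ with the exchange involution. Its automorphism group $H$ equals $G$, except in type $D_4$. There $H=\mathrm{PO}_8$, and every non-trialitarian $\sigma$ is conjugate into $H$.

Let $\mathcal A$ be the multiloop algebra of $(\bar{\mathcal A},\sigma)$. Its graded ideals, left or two-sided, correspond to the $\sigma$-stable ideals of $\bar{\mathcal A}$. So $\mathcal A$ is graded artinian. It is also graded simple, because $\sigma$ is outer in type A.

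Take a primitive idempotent $e\in\mathcal A_0$. By the graded Wedderburn theorem [EK, Ch. 2], $Q=e\mathcal Ae$ is a graded division algebra and $\mathcal A=\operatorname{End}_Q(\mathcal Ae)$. Since $Q_0=k$, the algebra $Q$ is a quantum torus on a lattice of rank $n$.

The space $e^*\mathcal Ae$ is stable under $*$ and has rank one over $Q$. Choose a homogeneous generator $u$ with $u^*=\varepsilon u$, $\varepsilon=\pm1$. The formulas
$$d^*u=ud^\dagger,\qquad y^*y'=u\,h(y,y')$$
define a graded involution $\dagger$ on $Q$ and a nondegenerate homogeneous $\varepsilon$-hermitian form $h$ on $\mathcal Ae$. The adjoint involution of $h$ is $*$.

Write $(x^\lambda)^\dagger=(-1)^{\kappa(\lambda)}x^\lambda$. The commutation factor of $Q$ is then $(-1)^{\kappa(\lambda+\mu)+\kappa(\lambda)+\kappa(\mu)}$. It is bimultiplicative and alternating, so $\kappa$ is a quadratic form modulo 2. Let $f$ be $\kappa$ if $\varepsilon=1$, and $\kappa+1$ otherwise.

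Homogeneous Gram–Schmidt splits $h$ into hyperbolic planes and lines $\langle x^s\rangle$ with $f(s)=0$. Such a line depends only on $s$ modulo 2, and $\langle x^s,x^s\rangle$ is hyperbolic. This produces a datum for $L(\sigma)$.

### 4.3 The isomorphism criterion

Linear changes of a datum lift to $\mathrm{GL}_n(\mathbb Z)$. Translation by $\mu$ amounts to replacing $h$ by $x^\mu h$ and $d^*$ by $x^\mu d^*(x^\mu)^{-1}$. This leaves the adjoint involution unchanged. So equivalent data give isomorphic algebras.

Conversely, let $L(f,S,w)\cong L(f',S',w')$, and exclude inner $D_4$ for now. The element $g$ in (2) lies in $H(\tilde R)$. In outer type $D_4$, this holds because a subgroup of order 2 in $S_3$ is its own normalizer. So $g$ gives an isomorphism $\mathcal A\to\mathcal A'$ of algebras with involution.

This isomorphism identifies $R$ with $R'$, hence $\Gamma=R^\times/k^\times$ with $\Gamma'$. Both lattices of exponents now lie in $\Gamma\otimes\mathbb Q$, which we order totally. Extend scalars to $K=\operatorname{Frac}R$. By Wedderburn's theorem, we may identify the division algebras $D=Q\otimes_RK$ and $Q'\otimes_RK$, and also the two modules. The forms $h,h'$ then have the same adjoint involution, so $h'=ch$ for some $c\in D^\times$.

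Let $v,v'$ be the two least-exponent valuations on $D$. They agree on $K$. Since $(x^\lambda)^2\in R$, we have $v'(x^\lambda)=\lambda$. The $x^\lambda$, for $\lambda\in\mathbb Z^n/\Gamma$, form a $K$-basis of $D$ with values distinct modulo $\Gamma$. Hence $v=v'$, and the two lattices coincide.

For $d\ne0$ we have $\varepsilon d^*\equiv(-1)^{f(v(d))}d$ modulo terms of higher value. Hermitian symmetry of $h$ and $h'$ gives $c\,\varepsilon d^*=\varepsilon'(cd)^{*'}$. Therefore
$$f'(\lambda+v(c))=f(\lambda).$$

The nonzero terms of $\sum_{s\in S}y_s^*x^sy_s$ have distinct values modulo $2\mathbb Z^n$. So $\langle x^s:s\in S\rangle$ is anisotropic, and $S$ is the set of classes of its values. The forms $h$ and $h'$ have the same orthogonality relation. Witt's theorem therefore gives $w'=w$ and $S'=S+v(c)$. The data are equivalent.

### 4.4 Inner type $D_4$

We list the inner orthogonal data with $N=8$, computing $F$ by (3). Write $T^j$ for a $j$-dimensional torus.

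Lift an element of $F$ to $\mathrm O_8$. It has determinant 1 on the hyperbolic part. On the summand $k^{2^\rho}$ indexed by $s\in S$, it is proportional to a monomial $x^\lambda$. Noncentral monomials have trace zero and scalar square.

**$\rho=0$.** The datum is inner exactly when the code $C$ of affine functions on $S$ is even. For $|S|=0,4,6$ there is one such $S$, and for $|S|=2$ there is none. For $|S|=8$, all nonzero classes of $C^\perp/\langle\mathbf 1\rangle$ have weight 4. So, after renumbering, this space is spanned by the first $j$ of the words $1234,1256,1357$, with $0\le j\le3$. The groups are
$$T^4,\quad T^2\times2^2,\quad T^1\times2^4,\quad2^3,\quad2^4,\quad2^5,\quad2^6.$$
By (S), their half-spin forms have ranks $0,2,4,0,2,4,6$.

**$\rho=1$.** The zero set of $f=x_1x_2$ consists of three cosets of $\operatorname{rad}b$. A noncentral $x^\lambda$ gives a rotation of the summand $s$ if $f(s+\lambda)=1$, and a reflection otherwise. So the datum is inner exactly when $S$ meets each coset in an even number of points. The possible intersection numbers give:

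* $(0,0,0)$: $T^2\times2^2$;
* $(2,0,0)$: $T^1\times2^3$;
* $(4,0,0)$: $2^4$ if $S$ is a plane, and $2^5$ otherwise;
* $(2,2,0)$: $4\times2^2$ if the two pairs are parallel, and $4\times2^3$ otherwise.

**$\rho\ge2$.** All determinants are 1. By Witt's theorem over $\mathbb F_2$, there are three classes with $\rho=2$, giving $T^1\times2^4$, $2^5$ and $4\times2^3$. There is one class with $\rho=3$, giving $2^6$.

The commutator form on the vector representation has rank $2\rho$, and triality permutes the three forms. So each of the five data with $\rho=0$ and nonzero half-spin rank gives the same algebra as the unique datum with that rank and that group. By Lemma 6(b), the datum with $\rho=2$ and group $4\times2^3$ gives the same algebra as a datum with $\rho\le1$.

This accounts for the six omitted classes. The remaining eleven have distinct groups, except that $2^5$ occurs twice. One of these has ranks $(0,4,4)$ and the other has a form of rank 2, so they are not conjugate. ∎

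## 5. Proof of Theorem 4

### 5.1 The isotropic column

Allison's structure theorem [Al] says that every centreless Lie torus finitely generated over its centroid is either classical or one of 27 exceptional Lie tori. The classical ones are special linear algebras or come from associative algebras with involution. By [Al] and [CGP], the 27 are pairwise nonisomorphic. Allison's table gives their centroid ranks, relative types and quotient grading groups, which are the data in our isotropic column.

In the multiloop realization of a Lie torus [ABFP], the quotient grading group is dual to $\sigma(\mathbb Z^n)$. The roots of $\mathfrak g^\sigma$ generate all the weights of $T$ on $\mathfrak g$, so $T\cap\sigma(\mathbb Z^n)=1$. Hence the quotient grading group is isomorphic to $\pi_0F_\sigma$. Theorem 1, for large $n$, now gives the column.

### 5.2 Reduction to semisimple centralizers

It remains to classify the *anisotropic* subgroups, meaning finite abelian $A$ with $\mathfrak g^A=0$. The condition is equivalent to
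$$\textstyle\sum_{a\in A}\operatorname{tr}(a\mid\mathfrak g)=0.\tag{4}$$

Call $x\in A\setminus\{1\}$ *good* in either of two situations:

* $A$ is inner and $x\in A^\perp$;
* $x$ is outer in type $E_6$ or trialitarian in type $D_4$.

For good $x$ we have $A\subset\langle x\rangle C_G(x)^0$. This follows from Steinberg's theorem that a semisimple automorphism of a simply connected group has connected fixed group. In the second situation, $x-1$ is bijective on the centre, so fixed points in $G^0$ lift to fixed points.

Consequently $A$ fixes the centre of $\mathfrak g^x$, so $\mathfrak g^x$ is semisimple. By Kac's classification [K, §8.6], $x$ corresponds to a single node of an affine diagram. The first eigenspace $\mathfrak g_1$ of $x$ is an irreducible $\mathfrak g^x$-module, and its iterated brackets span the other eigenspaces. By Schur's lemma, $\langle x\rangle C_G(x)^0$ is a central extension of $\operatorname{Int}\mathfrak g^x$ by $\langle x\rangle$. We obtain the following principle.

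**(C)** *The anisotropic groups in which $x$ is good are the preimages of the anisotropic groups $\bar A\subset\operatorname{Int}\mathfrak g^x$ whose commutator form on $\mathfrak g_1$ vanishes. Conjugate groups $\bar A$ give conjugate pairs $(A,x)$.*

A subgroup of a product is anisotropic exactly when each projection is. Here are all the possibilities for $x$, read from the affine diagrams.

| Type | Order | $\mathfrak g^x$ | $\mathfrak g_1$ | $\bar A$ |
|---|---|---|---|---|
| $G_2$ | 2 | $A_1A_1$ | $2\otimes S^32$ | $2^2$ |
| | 3 | $A_2$ | $3$ | none |
| ${}^3D_4$ | 3 | $G_2$ | | |
| | 3 | $A_2$ | $S^33$ | $3^2$ |
| | 6 | $A_1A_1$ | $2\otimes2$ | $2^2$ |
| $F_4$ | 2 | $B_4$ or $C_3A_1$ | | |
| | 3 | $A_2A_2$ | $3\otimes S^23$ | $3^2$ |
| | 4 | $A_3A_1$ | $4\otimes2$ | none |
| inner $E_6$ | 2 | $A_5A_1$ | $\Lambda^36\otimes2$ | $6^2$ |
| | 3 | $A_2A_2A_2$ | $3\otimes3\otimes3$ | |
| outer $E_6$ | 2 | $F_4$ or $C_4$ | | |
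| | 4 | $A_3A_1$ | $S^24\otimes2$ | $4^2$ |
| | 4 | $B_3A_1$ | $8\otimes2$ | |
| | 6 | $A_2A_2$ | $3\otimes3$ | $3^2$ |
| $E_7$ | 2 | $A_7$ or $D_6A_1$ | | |
| | 3 | $A_5A_2$ | $\Lambda^26\otimes3$ | $6^2$ |
| | 4 | $A_3A_3A_1$ | $4\otimes4\otimes2$ | |
| $E_8$ | 2 | $D_8$ | | |
| | 2 | $E_7A_1$ | $56\otimes2$ | |
| | 3 | $E_6A_2$ | | |
| | 3 | $A_8$ | $\Lambda^39$ | $3^4$ |
| | 4 | $A_7A_1$ | $\Lambda^28\otimes2$ | $4^2\times2^2$ |
| | 4 | $D_5A_3$ | $16\otimes4$ | |
| | 5 | $A_4A_4$ | $\Lambda^25\otimes5$ | $5^2$ |
| | 6 | $A_5A_2A_1$ | $6\otimes3\otimes2$ | $6^2$ |

Where the last column shows a group, $\bar A$ exists and is unique up to conjugacy. To see this, let $\beta_i$ be the form of the $i$-th projection. By (P), it must have degree $j$ on a factor $A_{j-1}$. The vanishing condition in (C) expresses all the $\beta_i$ through $\beta_1$. So $\beta_1$ is nondegenerate, and the required degrees leave only the group shown.

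For example, for $A_7A_1$ the condition is $2\beta_1+\beta_2=0$. Among $8^2$, $4^2\times2^2$ and $2^6$, only the second gives $2\beta_1$ degree 2. In the rows marked "none", the condition contradicts the degrees.

We will use that the elements of maximal order generate $A$, and that $A\cong\langle x\rangle\times\bar A$ if $x$ has maximal order. Elementary abelian 2-groups in types $F_4$ and $E_\ell$ are postponed to §5.7.

### 5.3 Types $G_2$, $F_4$ and ${}^3D_4$

Choose a good $x$ of maximal order. The table gives $2^3$ in $G_2$, and $3^3$ in $F_4$. In ${}^3D_4$ it gives $3^3$ and $6\times2^2$. The case $\mathfrak g^x=G_2$ would force $\bar A=2^3$, contradicting the maximality of the order of $x$.

### 5.4 Type $E_8$

Every nonidentity element is good, so the exponent is at most 6. Exponents 5 and 6 give $5^3$ and $6^3$. Elements of type $E_6A_2$ have trace 5. So a group of exponent 3 contains an element of type $A_8$, by (4), and is $3^5$. A group containing an element of type $A_7A_1$ is $4^3\times2^2$.

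Suppose that the exponent is 4 and no element has type $A_7A_1$. All elements $x$ of order 4 then have type $D_5A_3$, with eigenspaces of dimensions $60,64,60,64$. So $\operatorname{tr}x=0$, and $x^2$ has type $D_8$. By (4),
$$\text{the 2-torsion subgroup }A[2]\text{ is anisotropic.}\tag{5}$$

Fix such an $x$. By (5), $A[2]$ maps onto the image of $A$ in $\mathrm{PGL}_4$, so $2\beta_2=0$. The half-spin form is $-\beta_2$, and the form on the vector representation of $D_5$ is twice this, hence zero. So $\bar A$ embeds in $\mathrm{PSO}_{10}$ and has abelian preimage in $\mathrm{SO}_{10}$.

By (S), $\bar A=C/\langle\mathbf 1\rangle$ for an even code $C$ of length 10 whose inner product has rank 4. Let $\delta$ be the dimension of the radical of $\bar A$. Then $D=C^\perp/\langle\mathbf 1\rangle$ has dimension $4-\delta$ and the same radical, so $\delta\le2$. Every nonzero class of $D$ has a representative of weight 4.

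* If $\delta=2$, then $D=\langle1234,1256\rangle$ after renumbering.
* If $\delta=1$, let $1234$ span the radical. Every other nonzero class meets $1234$ in exactly two points, since otherwise a word of weight 2 appears. This forces $D=\langle1234,1256,1378\rangle$.
* If $\delta=0$, the coordinates are ten points of $\mathbb F_2^4$ with sum zero. The other six points also sum to zero, so any five of them are affinely independent. This configuration is unique. It gives rank 4, because a quadratic function has the same sum over the ten points as over the six.

Each case exists. We obtain one class each of $4\times2^6$, $4\times2^5$ and $4\times2^4$.

### 5.5 Type $E_7$

Elements of odd order lie in $A^\perp$. So if $A$ is not a 2-group, the table gives $A=6^2\times3$. Now let $A$ be a 2-group that is not elementary.

If $\beta\ne0$, it has degree 2 by Lemma 6. By (P), it defines a map $A\to\mathrm{PGL}_2$. By (C), applied to the row $E_7A_1$, we then have
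$$A=A'/\langle y\rangle,\quad A'\subset E_8\text{ anisotropic},\quad y\text{ of type }E_7A_1.\tag{6}$$
If $\beta=0$, all nonidentity elements are good. In both cases $A$ has exponent 4.

**Case 1: $A^\perp$ contains an element of order 4.** We need forms $\beta_1,\beta_3$ of degrees 4 and 2 whose sum has degree 4. Let $X$ and $U$ be the annihilators of their radicals in the dual of $\bar A$. Then $X$ is $4^2$ or $2^4$, $U$ is $2^2$, and $X+U$ is the whole dual.

* If $X\cap U=0$, the sum has degree 8, which is excluded.
* If $|X\cap U|=2$, the sum has degree 4. The configuration is unique for each $X$, because $\mathrm{Sp}(X)$ is transitive on elements of order 2.
* If $U\subset X=4^2$, then $\beta_3=2\beta_1$, and the sum has degree 4.
* If $U\subset X=2^4$, the sum has degree 4 exactly when $U$ is totally isotropic. Such planes form one orbit.

This gives one class each of $4^3\times2$, $4\times2^5$, $4^3$ and $4\times2^4$.

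**Case 2: $A^\perp$ is elementary.** Then (6) applies. If $A'[2]$ were anisotropic, it would map onto $A/A^\perp\subset\mathrm{PGL}_2$, and $A$ would be elementary. So by (5), $A'=4^3\times2^2$.

Now $A'$ has eight squares, while $A$ has at most $[A:A^\perp]=4$. Hence $y=x^2$ for some $x\in A'$, and $x$ must have type $A_7A_1$. The pair $(A',x)$ is unique up to conjugacy. This gives exactly one more class, $4^2\times2^3$.

### 5.6 Type $E_6$

**Inner groups.** Elements of order prime to 3 lie in $A^\perp$. So if $A$ is not a 3-group, the table gives $6^2\times2$.

Let $A$ be a 3-group. If $A^\perp=1$, then $A\subset3^2$ by Lemma 6. This contradicts (4), because elements of order 3 have trace at least $-3$. So there is a good $x$ of type $A_2A_2A_2$.

We need three alternating forms of rank 2 over $\mathbb F_3$ with sum zero. Either they are all equal, or $\beta_1=u\wedge v$ and $\beta_2=u\wedge v'$ with $u,v,v'$ independent. The group $A$ is generated by $x$ and triples from the Heisenberg group of exponent 3 in $\mathrm{SL}_3$. So we get $3^3$ and $3^4$.

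**Outer groups.** Choose an outer $x$ of maximal order, and suppose this order exceeds 2. Types $A_2A_2$ and $A_3A_1$ give $6\times3^2$ and $4^3$.

For type $B_3A_1$, (C) and (S) identify $\bar A$ with an even code of length 7 and rank 2. Let $D$ be its orthogonal space among the even words, and $\delta$ the dimension of their common radical. Then $\dim D=4-\delta\ge2$, and $D$ has no word of weight 2.

Suppose $u\in D$ has weight 6. Every other nonzero word of $D$ then has weight 4 and contains the point missing from $u$. So $D$ is a nondegenerate plane, contradicting $\dim D=4-\delta$. Hence all nonzero words have weight 4. Then $D$ is totally isotropic, so $D=\langle1234,1256\rangle$. This gives one class, $4\times2^4$.

### 5.7 Elementary abelian 2-groups

Let $J$ be the Albert algebra. The $2^3$-grading of the octonions and the Peirce $2^2$-grading define a subgroup $V_5=2^5$ of $F_4$. Write its characters as $(b,c)\in\mathbb F_2^3\times\mathbb F_2^2$.

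* In $\mathfrak f_4$, the character $(b,0)$ has multiplicity 4 for $b\ne0$, and $(b,c)$ has multiplicity 1 for $c\ne0$.
* In the trace-zero part $J_0$, the trivial character has multiplicity 2, and $(b,c)$ has multiplicity 1 for $c\ne0$.

For $\ell=6,7,8$, define two subgroups of $\operatorname{Aut}\mathfrak e_\ell$. The first is $M_1=T[2]\times\langle\theta\rangle$, where $T$ is a maximal torus and $\theta$ a Chevalley involution. The second is $M_2=2^{\ell-5}\times V_5$, acting on the Tits model
$$\mathfrak e_\ell=\operatorname{Der}\mathcal C\oplus\mathfrak f_4\oplus(\mathcal C_0\otimes J_0).$$
Here $\mathcal C$ is the composition algebra of dimension $2^{\ell-5}$ with its Cayley–Dickson grading.

We use Griess's theorem [Gr]: *up to conjugacy, the maximal elementary abelian 2-subgroups are $V_5$ in $F_4$, and $M_1,M_2$ in adjoint $E_7$ and in $E_8$.*

A subgroup of one of these groups is anisotropic exactly when its annihilator contains no character occurring in $\mathfrak g$. Every nontrivial character of $V_5$ occurs in $\mathfrak f_4$. So $V_5$ is the only anisotropic elementary 2-group in $F_4$.

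**Subgroups of $M_2$.** The characters $(a,0,0)$ with $a\ne0$ have multiplicity $\ell-4$. The characters $(0,b,0)$ with $b\ne0$ have multiplicity 4, and those with $c\ne0$ have multiplicity 1. So a proper anisotropic subgroup $A$ is annihilated by some $(a,b,0)$ with $a,b\ne0$. It therefore has an eigenspace $\mathfrak g_\chi$ of dimension at least $\ell$.

This eigenspace equals $\mathfrak g^{\ker\chi}$, so it is reductive in $\mathfrak g$. It is abelian, since $[\mathfrak g_\chi,\mathfrak g_\chi]\subset\mathfrak g^A=0$. So it is a Cartan subalgebra on which $A$ acts by $\pm1$, and $A$ is conjugate into $M_1$. The group $M_2$ itself is not, since its eigenspaces have dimension at most 4.

**Subgroups of $M_1$.** Let $Y$ be the root lattice modulo 2, with $q(y)=(y,y)/2$. The characters occurring are $(0,-)$ and $(\alpha,\pm)$, for root classes $\alpha$. All elements of $T\theta$ are $T$-conjugate. So, up to conjugacy, the anisotropic subgroups are the groups $Z^\perp\times\langle\theta\rangle$, where $Z\subset Y$ is a subspace containing no root class.

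The root classes are the vectors with $q=1$, except for the nonzero radical vector $y_0$ in type $E_7$. Hence $Z$ is totally singular, or $Z=\langle y_0\rangle$. The Weyl group maps onto $\mathrm O(q)$, which is transitive on totally singular subspaces of each dimension. These dimensions run from 0 to $\ell-4$.

We get one class of each order $2^5,\dots,2^{\ell+1}$, and a further $2^7$ in $E_7$ from $\langle y_0\rangle$. The latter has only one eigenspace of dimension greater than 1. This distinguishes it from the $2^7$ given by a singular line. Adding $M_2$ completes the lists for $E_7$ and $E_8$.

**Type $E_6$.** We have found four classes, $2^5,2^6,2^6,2^7$, and must show there are no others. An anisotropic elementary 2-group is outer, by §5.6. By (4), the traces of its outer elements have sum at most 0. Involutions of type $F_4$ have trace 26, so some element has type $C_4$.

By (C), it suffices to count anisotropic elementary 2-subgroups of $\mathrm{PSp}_8$. By Theorems 1 and 3 and formula (3), these correspond to symplectic data with $N=8$, $w=0$ and $S$ inside one coset of $\operatorname{rad}b$. There are two such classes with $\rho=1$, one with $\rho=2$, and one with $\rho=3$. So there are at most four classes, as required.

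### 5.8 Counting the algebras

The table of Theorem 4 is now established. For each entry and each $n\ge d(F)$, the order of $\Lambda^n\pi_0F$ lies in $\{1,2,3,4,6\}$, except for $F=5^3$ with $n=3$. In that case the normalizer of $F$ in $E_8$ induces $\mathrm{SL}_3(\mathbb F_5)$ on $F$ [Gr]. It therefore acts trivially on $\Lambda^3F$, whose four generators form two classes up to sign. Theorem 1 completes the proof. ∎
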